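\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{NTEO}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spt}{spt}
\newcommand{\step}[1]{\par\medskip\noindent\fbox{#1}\par\nopagebreak\smallskip\noindent}

\title{A short proof of the flexibility of the four-state problem}
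\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Sorella and R. Tione proved that the four-state problem is flexible for a suitable linear differential operator. We give a short, self-contained proof of their theorem that needs no computer. The hulls, in-approximations and large $T_4$ configurations of the original argument are replaced by one explicit open set, $\{\max_i p_i+4\min_i p_i>1\}$ in barycentric coordinates, and the solution is a series of localized plane waves. In an appendix we also obtain an example of order two.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35B99 - 35E20 - 35G35.}

\section{Introduction}

Let $\A$ be a homogeneous linear differential operator with constant coefficients, acting on maps from an open set $\Omega\subset\R^m$ to $\R^n$. A map $v$ with $\A(v)=0$ can jump from $a$ to $b$ across a hyperplane exactly when $a-b$ lies in the wave cone $\Lambda_\A$, defined in \eqref{cone} below. The \emph{$s$-state problem} asks whether such a map can take $s$ values when none of these jumps is allowed:
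\begin{equation}\label{problem}
\begin{cases}
v(x)\in\{a_1,\dots,a_s\} &\text{for a.e. }x\in\Omega,\\
\A(v)=0 &\text{in }\mathcal D'(\Omega),\\
a_i-a_j\notin\Lambda_\A &\text{for } i\neq j.
\end{cases}
\end{equation}
The problem is called \emph{rigid} if on connected domains it has only constant solutions, and \emph{flexible} otherwise.

For $\A=\curl$ the answer is known for every $s$. Rigidity is due to J.M. Ball and R.D. James \cite{BJ} for $s=2$, see \cite[Section 2.4]{DMU} for $s=3$, and to M. Chleb\'ik and B. Kirchheim \cite{CK} for $s=4$. The last proof was recently simplified by I. Buchowiec \cite{BU}. For $s=5$, Kirchheim and D. Preiss found a flexible example \cite[Section 4.3]{KIRK}, which was revisited by W. Pompe \cite{POM} and by C. F\"orster and L. Sz\'ekelyhidi \cite{FS}. For the divergence, rigidity holds for $s=2$ and $s=3$, see \cite{GN,PP}. G. De Philippis, L. Palmieri and F. Rindler \cite{PPR} proved rigidity for $s=2$ and general $\A$. M. Sorella and R. Tione \cite{ST} showed that this fails for four states:

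\begin{NTEO}
For some homogeneous linear operator $\A$ with constant coefficients, \eqref{problem} has a non-constant solution with $s=4$.
\end{NTEO}

The only proof we know is the one in \cite{ST}. It extends the convex integration theory of S. M\"uller and V. \v Sver\'ak \cite{MS} to operators of constant rank, relying on the density of laminates of finite order \cite{KIRK}. It then builds an in-approximation from a large $T_4$ configuration, following \cite{FS}. A computer is used both to check that this configuration is non-degenerate and to check that the states are incompatible.

The proof given here uses none of these tools. Take as states the vertices of a tetrahedron, with barycentric coordinates $p_1,\dots,p_4$, and let
\[
U\doteq\Big\{p:\ \max_ip_i+4\min_ip_i>1\Big\}.
\]
This is a non-convex open set with a spike at each vertex. Every point of $U$ is the midpoint of a segment in $U$ whose length is comparable to the distance from the states, and twelve directions suffice for all these segments. Consequently, for any operator with a potential that can oscillate in these twelve directions, we can add one plane wave after another without leaving $U$, until only the vertices are taken. The operator is given by Lagrange interpolation. Making one interpolation weight transcendental keeps the edges of the tetrahedron out of the wave cone.

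Two ingredients are borrowed. The plan of fixing the states first, and then interpolating a scalar potential of order $11$ through twelve directions, is that of \cite{ST}. Solving an inclusion by means of an open set in which every point away from the target admits oscillations of definite size is a standard method, see \cite[Chapter 3]{KIRK}. The version in Section \ref{CI}, which we prove in full, is modelled on C. De Lellis and Sz\'ekelyhidi \cite[Lemma 4.3 and Section 5]{DLS}. Our contribution is the set $U$, which makes this elementary method applicable, together with the proof of incompatibility and the example in the Appendix.

The detailed statement \cite[Theorem 5.4]{ST} lists further properties of the example. The domain is planar, $\A$ is balanced and has constant rank, all four states are taken, and the solution has a scalar potential with polynomial boundary values and bounded derivatives of top order. Theorem \ref{main} below gives all of these except the last bound. That bound is not needed for the Theorem above, and it does not follow from the boundedness of the solution. Theorem \ref{bounded} gives all the properties at once, for a second explicit operator, and it lowers the order of $\A$ from $11$ to $2$. Our two operators differ from the one in \cite{ST}, whose particular coefficients we do not study. We do not address the questions left open there, namely $s=3$ in order at least two and $s=4$ in order one.

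Section \ref{not} fixes the notation, and Section \ref{prel} associates an operator to a scalar potential. Section \ref{CI} contains the iteration. In Section \ref{four} we study $U$, define the operator and prove the Theorem. The Appendix, on which nothing else depends, contains the second example.

\section{Notation}\label{not}

From now on $\Omega\subset\R^2$ is a non-empty bounded open set and $|\cdot|$ also denotes Lebesgue measure. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\Omega)$. If $Q$ is a vector-valued polynomial in $\xi=(X,Y)$, then $Q(D)$ is the operator obtained by replacing $(X,Y)$ with $(\partial_1,\partial_2)$.

Let $e_1,\dots,e_4$ be the standard basis of $\R^4$, and set
\[
H\doteq\Big\{p\in\R^4:\sum_ip_i=1\Big\},\qquad H_0\doteq\Big\{p\in\R^4:\sum_ip_i=0\Big\},\qquad \Sigma\doteq\{p\in H: p_i>0\ \forall i\}.
\]
On $\overline\Sigma$, the function
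\begin{equation}\label{d}
d(p)\doteq1-\max_ip_i
\end{equation}
takes values in $[0,\frac34]$ and vanishes only at $e_1,\dots,e_4$. Deleting the first coordinate identifies $H$, and also $H_0$, with $\R^3$. It sends $e_1,\dots,e_4$ to our four states, which are those of \cite{ST}:
\[
a_1\doteq(0,0,0),\quad a_2\doteq(1,0,0),\quad a_3\doteq(0,1,0),\quad a_4\doteq(0,0,1).
\]

\section{Preliminaries on linear operators}\label{prel}

If $\A=\mathbb A(D)$ has the homogeneous matrix-valued symbol $\mathbb A$, its \emph{wave cone} is
\begin{equation}\label{cone}
\Lambda_\A\doteq\bigcup_{\xi\ne0}\Ker\mathbb A(\xi).
\end{equation}
The operator has \emph{constant rank} if the rank of $\mathbb A(\xi)$ is the same for all $\xi\neq0$, and it is \emph{balanced} if $\Lambda_\A$ spans $\R^n$. A homogeneous operator $\B=\mathbb B(D)$ is a \emph{potential} for $\A$ if $\Ker\mathbb A(\xi)=\im\mathbb B(\xi)$ for all $\xi\ne0$. In this case $\A\circ\B=0$.

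\begin{lemma}\label{operator}
Let $q=(q_1,\dots,q_4):\R^2\to H_0$ be a homogeneous polynomial of degree $k$ such that
\begin{equation}\label{Q}
\text{the values of $q$ span $H_0$, and no two components of $q$ have a common zero $\xi\neq0$.}
\end{equation}
Define operators $\B$ and $\A$ of order $k$ by
\begin{equation}\label{AB}
\mathbb B(\xi)\doteq(q_2(\xi),q_3(\xi),q_4(\xi)),\qquad \mathbb A(\xi)\eta\doteq\mathbb B(\xi)\times\eta\quad(\eta\in\R^3).
\end{equation}
Then $\A$ is balanced, has constant rank and has potential $\B$, and $a_i-a_j\notin\Lambda_\A$ for $i\ne j$. Moreover, every constant vector of $\R^3$ equals $\B(R)$ for some homogeneous polynomial $R$ of degree $k$.
\end{lemma}

\begin{proof}
For $\xi\neq0$ we have $\mathbb B(\xi)\ne0$, hence $\Ker\mathbb A(\xi)=\R\,\mathbb B(\xi)$, and these lines span $\R^3$. If one of them contained $a_i-a_j$, then $q(\xi)$ would be a multiple of $e_i-e_j$, which has two zero components. The last assertion follows from $\B((x\cdot\xi)^k)=k!\,\mathbb B(\xi)$ by taking linear combinations.
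\end{proof}

\section{Convex integration with finitely many directions}\label{CI}

In this section $E$ is a linear subspace of a Euclidean space, and $Q:\R^2\to E$ is a homogeneous polynomial of degree $k\geq1$. We fix a point $b$, a bounded and relatively open set $U\subset b+E$ containing $b$, and a continuous function $d:\overline U\to[0,1]$.

\begin{definition}\label{segment}
The set $U$ has the \emph{segment property} if there are $\kappa>0$ and $\xi_1,\dots,\xi_M\in\R^2$, with $Q(\xi_\alpha)\neq0$, such that for every $p\in U$ some $\alpha$ satisfies
\[
p+tQ(\xi_\alpha)\in U\quad\text{whenever }|t|\le\kappa\, d(p).
\]
\end{definition}

\begin{prop}\label{exact}
If $U$ has the segment property, there is $\varphi\in C^{k-1}(\R^2)$, vanishing outside $\Omega$, such that $Q(D)\varphi\in L^\infty(\R^2)$ and $u\doteq b+Q(D)\varphi$ satisfies
\[
u\in\overline U\ \text{ and }\ d(u)=0\quad\text{a.e. in }\Omega,\qquad\int_\Omega u\,dx=|\Omega|\,b.
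\]
\end{prop}

\begin{proof}
Call $\varphi\in C_c^\infty(\Omega)$ \emph{admissible} if $b+Q(D)\varphi$ takes all its values in $U$.

\step{Step 1: adding one wave.}
Let $\varphi$ be admissible, let $u\doteq b+Q(D)\varphi$, and let $\delta$ be the mean of $d(u)$ over $\Omega$. Since $d\le1$, the set $\{x\in\Omega:d(u(x))\ge\delta/2\}$ has measure at least $\delta|\Omega|/2$. By the segment property, it is covered by the open sets
\[
G_\alpha\doteq\{x\in\Omega:\ u(x)+tQ(\xi_\alpha)\in U\text{ for all }|t|\le\kappa\delta/2\},\qquad 1\le\alpha\le M.
\]
Fix $\alpha$ with $|G_\alpha|\ge\delta|\Omega|/(2M)$, and $\chi\in C_c^\infty(G_\alpha)$ with $0\le\chi\le1$ and $\|\chi\|^2\ge|G_\alpha|/2$. Set
\[
\psi\doteq\frac{\kappa\delta}{2}\,\lambda^{-k}\chi(x)\cos(\lambda\,x\cdot\xi_\alpha),\qquad w\doteq Q(D)\psi.
\]
As $\lambda\to\infty$ we have $\psi\to0$ in $C^{k-1}$ and, by the Leibniz rule,
\[
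w=\frac{\kappa\delta}{2}\,\chi(x)\cos^{(k)}(\lambda\,x\cdot\xi_\alpha)\,Q(\xi_\alpha)+O(\lambda^{-1})\quad\text{uniformly}.
\]
The points $u(x)+tQ(\xi_\alpha)$ with $x\in\spt\chi$ and $|t|\le\kappa\delta/2$ form a compact subset of $U$, and $w=0$ outside $\spt\chi$. Hence $\varphi+\psi$ is admissible for large $\lambda$. By the Riemann--Lebesgue lemma, $w\rightharpoonup0$ in $L^2$ and $\|w\|^2\to\frac18\kappa^2\delta^2|Q(\xi_\alpha)|^2\|\chi\|^2$. Thus, for large $\lambda$,
\begin{equation}\label{gain}
\|w\|^2\ge\gamma\delta^3,
\end{equation}
where $\gamma>0$ does not depend on $\varphi$.

\step{Step 2: summing the waves.}
Start from $\varphi_0\doteq0$, and apply Step 1 repeatedly to get admissible functions $\varphi_{j+1}\doteq\varphi_j+\psi_j$. Let $u_j,\delta_j,w_j$ be the corresponding quantities, so that $u_{j+1}=u_j+w_j$. At stage $j$ take $\lambda$ so large that, in addition to \eqref{gain},
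\[
\|\psi_j\|_{C^{k-1}}\le2^{-j},\qquad|\langle w_j,u_j-u_i\rangle|\le2^{-j}\quad\text{for all }i\le j.
\]
Summing the identities $\|u_{j+1}-u_i\|^2-\|u_j-u_i\|^2=\|w_j\|^2+2\langle w_j,u_j-u_i\rangle$ gives
\begin{equation}\label{orth}
\Big|\,\|u_l-u_i\|^2-\sum_{j=i}^{l-1}\|w_j\|^2\Big|\le2^{2-i}\qquad\text{for }l>i.
\end{equation}
Since $U$ is bounded, the case $i=0$ shows that $\sum_j\|w_j\|^2<\infty$. Then $\delta_j\to0$ by \eqref{gain}, and \eqref{orth} shows that $(u_j)$ converges in $L^2(\Omega)$ to some $u$. Passing to an a.e. convergent subsequence, we find $u\in\overline U$ and $d(u)=0$ a.e. Every $u_j$ has mean $b$, and so does $u$. Finally, $\varphi_j$ converges in $C^{k-1}(\R^2)$ to some $\varphi$, and the distribution $Q(D)\varphi$ is $u-b$ extended by zero outside $\Omega$.
\end{proof}

\section{The four-state problem}\label{four}

\subsection{The open set}
For $i\ne j$, let $c_{ij}\in H_0$ be the vector with $-4$ in position $i$, with $2$ in position $j$, and with $1$ in the other two positions. These twelve vectors span $H_0$, because $c_{ij}-c_{il}=e_j-e_l$. Let $d$ be as in \eqref{d}, and set
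\[
U\doteq\Big\{p\in H:\ \max_ip_i+4\min_ip_i>1\Big\},\qquad b\doteq\tfrac14(1,1,1,1)\in U.
\]

\begin{lemma}\label{star}
The set $U$ is open in $H$ and contained in $\Sigma$. For every $p\in U$ there are $i\neq j$ such that $p+tc_{ij}\in U$ whenever $|t|\le d(p)/80$.
\end{lemma}

\begin{proof}
Openness is clear. Given $p\in U$, fix $i$ such that $p_i$ is the largest coordinate of $p$, and consider the affine functions
\[
f_l(y)\doteq y_i+4y_l-1,\qquad y\in H,\quad l=1,\dots,4.
\]
All four are positive at $p$, and any point at which all four are positive belongs to $U$. We have
\[
f_i(p)=5p_i-1\ge\tfrac14,\qquad\sum_{l\ne i}f_l(p)=1-p_i=d(p).
\]
In particular $4p_l>1-p_i>0$ for every $l$, so $p\in\Sigma$. Choose $j\neq i$ with $f_j(p)\ge d(p)/3$. Passing from $p$ to $p+tc_{ij}$ changes $f_i$ by $-20t$, changes $f_j$ by $4t$, and leaves the other two functions unchanged. For $|t|\le d(p)/80$, all four remain positive.
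\end{proof}

\subsection{The operator}
List the vectors $c_{ij}$ as $c_1,\dots,c_{12}$, in any order. Let $\xi_\alpha\doteq(\alpha,1)$ and
\begin{equation}\label{q}
\ell_\alpha(X,Y)\doteq\prod_{\substack{1\le\beta\le12\\ \beta\ne\alpha}}\frac{X-\beta Y}{\alpha-\beta},\qquad q\doteq\pi\,\ell_1c_1+\sum_{\alpha=2}^{12}\ell_\alpha c_\alpha.
\end{equation}
Then $q$ is homogeneous of degree $11$, and $q(\xi_\alpha)$ is a non-zero multiple of $c_\alpha$. Any other transcendental number could replace $\pi$.

\begin{lemma}\label{zeros}
The polynomial $q$ satisfies \eqref{Q}.
\end{lemma}

\begin{proof}
The values of $q$ span $H_0$ because the $c_\alpha$ do. Suppose that $q_i(\xi)=q_j(\xi)=0$ with $i\neq j$ and $\xi\ne0$. The linear form $L(p)\doteq(c_1)_j\,p_i-(c_1)_i\,p_j$ vanishes at $c_1$, but not on all of $H_0$. Therefore
\[
L\circ q=\sum_{\alpha\ge2}L(c_\alpha)\,\ell_\alpha
\]
is a non-zero homogeneous polynomial with rational coefficients, and it vanishes at $\xi$. After rescaling $\xi$, we may thus assume that its coordinates are algebraic numbers. The equation $q_i(\xi)=0$ now says that $\pi\,\ell_1(\xi)(c_1)_i$ is algebraic, which forces $\ell_1(\xi)=0$. So $\xi$ is a multiple of some $\xi_\beta$, and $q(\xi)$ is a non-zero multiple of $c_\beta$. This is a contradiction, since $c_\beta$ has no zero component.
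\end{proof}

\subsection{The solution}
We can now prove the Theorem of the introduction, in the following form.

\begin{theorem}\label{main}
Let $\A$ and $\B$ be defined by \eqref{AB} and \eqref{q}. Then $\A$ is balanced, has constant rank and has potential $\B$. On every non-empty bounded open set $\Omega\subset\R^2$, problem \eqref{problem} for the states $a_1,\dots,a_4$ has a solution $v$ that takes each state on a set of measure $|\Omega|/4$. Moreover $v=\B(V)$, where $V\in C^{10}(\R^2)$ agrees outside $\Omega$ with a polynomial of degree $11$.
\end{theorem}

\begin{proof}
Lemmas \ref{operator} and \ref{zeros} give the properties of $\A$, including $a_i-a_j\notin\Lambda_\A$. By Lemma \ref{star}, $U$ has the segment property for $Q=q$ and $E=H_0$. Let $\varphi$ and $u$ be given by Proposition \ref{exact}. Since $u\in\overline\Sigma$ and $d(u)=0$, we have $u\in\{e_1,\dots,e_4\}$ a.e. in $\Omega$. Since the mean of $u$ is $b$, the value $e_i$ is taken on a set of measure $b_i|\Omega|$. Use Lemma \ref{operator} to choose $R$ with $\B(R)=(b_2,b_3,b_4)$, and set $V\doteq R+\varphi$. Then $v\doteq\B(V)=(u_2,u_3,u_4)$ equals $a_i$ where $u=e_i$, and $\A(v)=\A(\B(V))=0$.
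\end{proof}

\appendix

\section{A potential of order three with bounded derivatives}

In Theorem \ref{main}, the bound on $v$ controls only three combinations of the twelve derivatives of $V$ of order $11$. Here we use a potential of order $3$, so that only one derivative is left to control, and we include it as an extra coordinate in Proposition \ref{exact}.

Indices are now taken modulo $4$. Let
\[
z_1\doteq\tfrac1{15}(-7,4,2,1),\quad z_2\doteq\tfrac1{15}(1,-7,4,2),\quad z_3\doteq\tfrac1{15}(2,1,-7,4),\quad z_4\doteq\tfrac1{15}(4,2,1,-7).
\]
The points $P_i\doteq e_i+z_i\in\Sigma$ satisfy $P_{i+1}=e_i+2z_i$. Up to relabelling, this is the first of the three $T_4$ configurations of \cite{ST}. Define
\begin{equation}\label{cubic}
\begin{split}
q&\doteq(X+Y)^2(X-2Y)\,z_1+(X-Y)^2(X-2Y)\,z_2+(X^2-Y^2)(X+2Y)\,z_3,\\
g&\doteq4(X^2-Y^2)(X-2Y),\qquad Q\doteq(q,g):\R^2\to H_0\times\R.
\end{split}
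\end{equation}

\begin{theorem}\label{bounded}
Let $\A$ and $\B$ be defined by \eqref{AB} and \eqref{cubic}. Then $\A$ is balanced, has constant rank and has potential $\B$. On every non-empty bounded open set $\Omega\subset\R^2$, problem \eqref{problem} for the states $a_1,\dots,a_4$ has a solution $v$ that takes each state on a set of positive measure. Moreover $v=\B(V)$, where $V\in W^{3,\infty}_{\mathrm{loc}}\cap C^2(\R^2)$ agrees outside $\Omega$ with a polynomial of degree $3$. The same holds with $\A$ replaced by a suitable operator of order $2$.
\end{theorem}

\begin{proof}
We check \eqref{Q}, and then construct an open set with the segment property for $Q$.

\step{Step 1: the symbol.}
Evaluating \eqref{cubic} gives
\begin{gather*}
Q(1,1)=-4(z_1,0),\qquad Q(-1,1)=-12(z_2,0),\qquad Q(2,1)=12(z_3,0),\\
Q(0,1)=2(z_4,4),\qquad Q(1,0)=-(z_4,-4).
\end{gather*}
These values span $H_0\times\R$, so the components of $Q$ span the four-dimensional space of cubic forms. No component of $q$ vanishes at $(1,0)$, and the components of $15q(X,1)$ are
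\[
-4(X^3-6X-2),\quad-2(X^3-15X^2+24X-2),\quad-(X^3+30X^2-21X-2),\quad7X^3+3X-14.
\]
The first three do not vanish at $\pm1,\pm2$, so they are irreducible over $\mathbb Q$. No two of the four are proportional, so no two have a common root. This proves \eqref{Q}.

Attach the labels $\nu=1,2,3,4^+,4^-$ to the five frequencies above, in this order. We write $i$ for the index of $\nu$, that is, $\nu$ without its sign, and we write $\nu\to\mu$ if $\mu$ has index $i+1$. Since $Q$ has odd degree, we can rescale the frequencies to get $\xi_\nu$ with
\[
Q(\xi_\nu)=(z_i,\theta_\nu),\qquad\theta_1=\theta_2=\theta_3=0,\quad\theta_{4^\pm}=\pm4.
\]
Let $\rho_i(p)\doteq p_{i+2}/p_{i+3}$. This ratio is constant on rays issuing from $e_i$ or from $e_{i+1}$. For $i=1,2,3,4$ respectively, $q_{i+2}-2q_{i+3}$ equals
\[
-(X-Y)(X+Y)(X+2Y),\quad(X+Y)^2(X-2Y),\quad-4XY(X-2Y),\quad6XY(X-Y).
\]
Hence, for $\nu\to\mu$:
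\begin{enumerate}
\item[(a)] $t\mapsto\rho_i(q(\xi_\mu+t\xi_\mu^\perp))-2$ has a simple zero at $t=0$;
\item[(b)] $t\mapsto\rho_i(q(\xi_\nu+t\xi_\nu^\perp))-2$ vanishes at $t=0$, and to second order if $\nu=2$.
\end{enumerate}

\step{Step 2: a closed chain of tetrahedra.}
Let $\eps>0$ be small, and set $(\delta_1,\delta_2,\delta_3,\delta_4)\doteq(\eps^5,\eps^4,\eps^7,\eps^6)$. For each $\nu$ choose three frequencies $\xi_\nu^r\doteq\xi_\nu+t_r\xi_\nu^\perp$, with $t_1=-\delta_i$, $t_2=\delta_i$ and $|t_3|<\delta_i$, such that the vectors $q(\xi_\nu^r)$ form a basis of $H_0$. This is possible because the first two are independent by (a), and by \eqref{Q} no arc of the curve $t\mapsto q(\xi_\nu+t\xi_\nu^\perp)$ lies in a proper subspace of $H_0$. Consider the open cones
\[
C_\nu\doteq\Big\{e_i+\sum_{r=1}^3s_rq(\xi_\nu^r):\ s_1,s_2,s_3>0\Big\}\subset H.
\]
Let $\nu\to\mu$. By (a), the values of $\rho_i$ on $C_\mu$ cover an interval centred at $2$ of length comparable to $\delta_{i+1}$. By (b), its value on each edge of $C_\nu$ is $2+O(\eps\delta_{i+1})$; for $\nu=2$ we use that $\delta_2^2=\eps\delta_3$. So for each edge of $C_\nu$ there is a ray of $C_\mu$ with the same value of $\rho_i$, and the two are coplanar. As $\eps\to0$, their directions tend to the independent vectors $z_i$ and $z_{i+1}$. They therefore meet, at a point that tends to $e_i+2z_i=e_{i+1}+z_{i+1}=P_{i+1}$.

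Let $S_{\nu\mu}\subset C_\mu$ be the closed triangle spanned by the three points so obtained, and let $T_{\nu\mu}\subset\Sigma$ be the open tetrahedron with apex $e_i$ and base $S_{\nu\mu}$. On $S_{\nu\mu}$ we have $p_i=\frac1{15}+o(1)$ and $p_{i+1}=\frac8{15}+o(1)$. The first relation shows that $T_{\nu\mu}\supset C_\nu\cap\{p_i>\frac13\}$. Applying this to $\mu\to\mu'$ and using the second relation, we get
\begin{equation}\label{chain}
S_{\nu\mu}\subset T_{\mu\mu'}\qquad\text{whenever }\nu\to\mu\to\mu'.
\end{equation}

\step{Step 3: the extra coordinate.}
Define affine functions $h_\nu$ on $H$ by
\[
h_\nu\Big(e_i+\sum_rs_rq(\xi_\nu^r)\Big)\doteq\sum_rs_rg(\xi_\nu^r)-\theta_\nu.
\]
On $S_{\nu\mu}$ the coefficients $s_r$ are non-negative both for $C_\nu$ and for $C_\mu$, and their sums are $2+o(1)$ and $1+o(1)$ respectively. Hence
\begin{equation}\label{jump}
h_\nu-h_\mu=\theta_\nu+o(1)\quad\text{uniformly on }S_{\nu\mu}.
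\end{equation}
The two signs of $\theta_{4^\pm}$ allow us to keep the extra coordinate bounded. Take the intervals
\begin{gather*}
I_{12}\doteq(-7,7),\qquad I_{23}\doteq(-8,8),\qquad I_{34^+}\doteq(-9,1),\qquad I_{34^-}\doteq(-1,9),\\
I_{4^+1}\doteq(-10,2),\qquad I_{4^-1}\doteq(-2,10).
\end{gather*}
In all six cases $\overline{I_{\nu\mu}}+\theta_\nu\subset\bigcup_{\mu':\,\mu\to\mu'}I_{\mu\mu'}$. Set
\[
\widehat U\doteq\bigcup_{\nu\to\mu}\{(p,h_\nu(p)+\tau):p\in T_{\nu\mu},\ \tau\in I_{\nu\mu}\},\qquad
\widehat S\doteq\bigcup_{\nu\to\mu}\{(p,h_\nu(p)+\tau):p\in S_{\nu\mu},\ \tau\in\overline{I_{\nu\mu}}\}.
\]
The set $\widehat U\subset\Sigma\times\R$ is bounded and open in $H\times\R$. By \eqref{chain} and \eqref{jump}, it contains the compact set $\widehat S$ if $\eps$ is small enough. Fix such an $\eps$.

\step{Step 4: the segment property.}
We use the fifteen frequencies $\xi_\nu^r$, and the function $d$ of \eqref{d} applied to the component in $H$. Let $\hat p=(p,h_\nu(p)+\tau)$, with $p\in T_{\nu\mu}$ and $\tau\in I_{\nu\mu}$. Let $\lambda_0,\dots,\lambda_3$ be the barycentric coordinates of $p$ in $T_{\nu\mu}$, where $\lambda_0$ corresponds to the apex. The distance from $\hat p$ to $\widehat S$ is at most a constant times $\lambda_0$. So there is $\sigma\in(0,1)$, independent of $\hat p$, such that $\widehat U$ contains the ball of radius $\sigma$ around $\hat p$ whenever $\lambda_0<\sigma$. In this case any of the frequencies will do.

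If $\lambda_0\ge\sigma$, choose $r\in\{1,2,3\}$ with $3\lambda_r\ge1-\lambda_0\ge1-p_i\ge d(p)$. Moving $\hat p$ in the direction $Q(\xi_\nu^r)$ leaves $\tau$ unchanged, and only transfers weight between $\lambda_0$ and $\lambda_r$, at a fixed rate. Both weights are at least $\sigma d(p)/3$. Thus $\widehat U$ has the segment property.

\step{Step 5: conclusion.}
Apply Proposition \ref{exact} to $Q$, $\widehat U$ and any $\hat b\in\widehat U$. The component of $\hat b$ in $H$ is a point $b\in\Sigma$, so all $b_i$ are positive. Define $V=R+\varphi$ and $v=\B(V)$ as in the proof of Theorem \ref{main}. Then $v$ solves \eqref{problem} and takes all four states. Since $Q(D)\varphi$ is bounded and the components of $Q$ span all cubic forms, $D^3\varphi$ is bounded.

It remains to lower the order of $\A$. By \eqref{cubic}, $\mathbb B(\xi)=(X^3-2Y^3,X^2Y,XY^2)$ after a linear change of coordinates in $\R^3$. This non-zero vector is the cross product of $(XY,-X^2,2Y^2)$ and $(0,Y,-X)$. Hence, in these coordinates, the symbol of the second order operator
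\[
v\mapsto\big(\partial_1\partial_2v_1-\partial_1^2v_2+2\partial_2^2v_3,\ \nabla(\partial_2v_2-\partial_1v_3)\big)
\]
has kernel $\R\,\mathbb B(\xi)$ for every $\xi\neq0$. This operator therefore has constant rank, and has the same potential and the same wave cone as $\A$.
\end{proof}

\end{document}
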